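# A short proof of the minimax prediction rate for hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Jiang and Wu determined the minimax Kullback–Leibler risk of predicting the next symbol of a hidden Markov model with $k$ states and $\ell$ letters. Their lower bound for small alphabets rests on robust tensor decomposition. We give a short, self-contained proof of their whole theorem, including the algorithm. The lower bound comes from explicit models that print tosses of unknown coins, and its only statistical ingredient is the variance of a Beta distribution. The upper bound comes from rounding the parameters to a grid. The proof also weakens the hypothesis $n\ge k^C$ to $n\ge\max\{k^2,(k\log k)^2\}$.

## 1. The result

A hidden Markov model (HMM) consists of a time-homogeneous Markov chain $(Z_t)$ and letters $X_t\in\{0,\dots,\ell-1\}$. Given the chain, the letters are independent, and the law of $X_t$ depends only on $Z_t$. Write $X_s^t=(X_s,\dots,X_t)$ and $X^t=X_1^t$. Logarithms are natural. The minimax prediction risk is

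$$
R(n,k,\ell)=\inf_q\,\sup_P\ \mathbb E_P\,\mathrm{KL}\big(P(X_{n+1}=\cdot\mid X^n)\,\big\|\,q(\cdot\mid X^n)\big).
$$

Here $P$ ranges over stationary HMMs with $k$ states and $\ell$ letters. Models with fewer states are included, since unreachable states can be added. Put

$$
\Phi=\frac{k\ell}{n}\log\frac{n}{k\ell}+\frac{k^2}{n}\log\frac{n}{k^2}.
$$

**Theorem.**

1. If $n\ge 2k\max(k,\ell)$, then $R(n,k,\ell)\le 6\Phi$. A predictor attaining this bound can be computed in time $n^{O(k^2+k\ell)}$.
2. Let $k,\ell\ge2$ and $n\ge k^2$. If $\ell\ge k$ or $n\ge(k\log k)^2$, then $R(n,k,\ell)\ge 10^{-7}\Phi$.

### Previous results

Han, Jiang and Wu [1, Theorem 1] proved the following for a universal constant $C$.

- If $n\ge Ck(k+\ell)$, then $R\le C\Phi$, with the running time above.
- If $\ell\ge k$ and $n\ge k\ell$, or if $n\ge k^C$, then $R\ge\Phi/C$.

In the lower bound, $k,\ell\ge2$ must be understood in both alternatives. For $k=1$ the data are i.i.d. and the risk is $O(\ell/n)$, with no logarithm. Since $k^3\ge\max\{k^2,(k\log k)^2\}$, our theorem contains theirs, with $C=10^7$.

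Earlier, Sharan, Kakade, Liang and Valiant [2] obtained a slower rate by Markov approximation, and Han, Jana and Wu [3] settled the case of observed Markov chains. Chen and Ma [4] recently gave an efficient predictor for the renewal problem also studied in [1], which is not treated here. I know of no proof of the HMM theorem other than that of [1].

### What is new

The lower bound in [1] uses two reductions from redundancy to prediction, the capacity–redundancy theorem, the redundancy of i.i.d. sources, and a separate argument for $k=\ell=2$. Its hardest part is the $k^2$ term for small alphabets, obtained by estimating a hidden transition matrix. That step needs mixing and concentration bounds, a stability theorem for tensor decomposition, condition-number estimates for random matrices, and perturbation theorems for singular values and pseudoinverses.

We replace all of this by one direct Bayes calculation, Proposition 3. The key observation is that a binary HMM with $k$ states can print the name of one of order $k^2$ coins, followed by a toss of that coin. Its parameters then appear openly in the output, so no hidden structure has to be recovered.

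For the upper bound, a finite mixture of HMMs replaces the add-one codes of [1] and its dynamic program over count matrices.

### Borrowed ideas

The rarely left idle state, which produces the logarithm, comes from [3] and [1]. So does averaging over suffixes, which adapts the online-to-batch argument of [5]. Using the last letter to identify the state of a two-state model is from [1]. Inequality (5) is essentially Birch's [6], and mixing over a parameter grid is standard in universal coding.

HMMs that print labelled examples appear in computational hardness proofs [7, 2]. Joining a prefix tree to a suffix tree is a known way to build small nondeterministic automata for finite languages; see [8]. No result of these papers is assumed below.

## 2. The lower bound

### 2.1 Estimating coins

Take $K$ coins whose biases $\theta_j$ are independent and uniform on $[0,1]$. A *toss* is a pair $(j,b)$, where $j$ is a uniformly chosen coin and $b\sim\mathrm{Bernoulli}(\theta_j)$. Let $D_m=((j_1,b_1),\dots,(j_m,b_m))$ consist of $m$ tosses, independent given $\theta$.

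**Lemma 1.** For every $m\ge1$, every coin $j$ and every real function $f$,

$$
\mathbb E\big[b_m\,(\theta_j-f(D_m))^2\big]\ge\frac{K}{12(2K+m)}.
$$

*Proof.* Let $V=\operatorname{Var}(\theta_j\mid D_m)$. Since $b_m$ is a function of $D_m$, the left side is at least $\mathbb E[b_mV]$. Replacing every bias by one minus itself and flipping every outcome preserves both the joint law and $V$. Hence $\mathbb E[b_mV]=\frac12\mathbb EV$.

Let $c$ be the number of tosses of coin $j$. It is independent of $\theta$ and has mean $m/K$. Given $D_m$, the bias $\theta_j$ has a $\mathrm{Beta}(\alpha,\beta)$ law with $\alpha+\beta=c+2$, so

$$
V=\frac{\alpha\beta}{(\alpha+\beta)^2(\alpha+\beta+1)}=\frac{\mathbb E[\theta_j(1-\theta_j)\mid D_m]}{c+2}.
$$

By Jensen's inequality, $\mathbb EV=\frac16\,\mathbb E\frac1{c+2}\ge\frac1{6(2+m/K)}$. ∎

### 2.2 Printing a toss with few states

Fix integers $L\ge1$ and $1\le h\le\ell/2$, and a set $U$ of words of length $L-1$, called *addresses*. Name the coins by pairs $(u,v)\in U\times\{0,\dots,h-1\}$, so that $K=|U|h$. Encode the toss $((u,v),b)$ as the word $u$ followed by the single letter $2v+b$. We call this word of length $L$ a *block*.

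A *generator* is an HMM, run for $L$ steps, whose output is the block of one random toss. Its states are split into layers $1,\dots,L$, and at step $i$ it is in layer $i$. Its parameters may depend on $\theta$.

**Lemma 2.** For every $\theta$, and all integers $1\le r<\ell$ and $d\ge1$, there are generators as follows.

| | $L$ | addresses | $h$ | coins $K$ | states |
|---|---|---|---|---|---|
| (a) | $1$ | the empty word | any | $h$ | $1$ |
| (b) | $2$ | the letters $1,\dots,r$ | any | $rh$ | $2r$ |
| (c) | $2d+1$ | binary words of length $2d$ starting with $1$ | $1$ | $2^{2d-1}$ | $2^{d+2}-3$ |

*Proof.* (a) A single state emits $2v+b$ with the required law.

(b) The first layer has one state for each address $u$, and one of these is chosen uniformly. It emits $u$ and moves to its own second-layer state, which emits $2v+b$ with the required law.

(c) Let $w_1\cdots w_L$ be the random block. Define the state at step $i$ by

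$$
S_i=\begin{cases}(i,\;w_1\cdots w_i), & i\le d+1,\\ (i,\;w_i\cdots w_L), & i\ge d+2.\end{cases}
$$

In the first case $S_i$ determines all earlier states. In the second it determines all later states. So $(S_i)$ is a Markov chain. It has a single transition matrix because the layers are disjoint, and $S_i$ determines the emitted letter $w_i$. Since $w_1=1$, there are $2^{d+1}-1$ prefix states and $2^{d+1}-2$ suffix states. ∎

In (c), all the biases are stored in the $2^d\times2^d$ transition matrix between layers $d+1$ and $d+2$. This is the source of the $k^2$ term.

### 2.3 From coins to prediction

**Proposition 3.** Suppose that one of the generators of Lemma 2 has at most $k-1$ states, and that $n\ge4L$. Then

$$
R(n,k,\ell)\ge\frac{K}{10^4\,n}\log\Big(1+\frac{n}{KL}\Big).
$$

*Proof.* **The model.** Put $\varepsilon=1/(2n)$. Add an *idle* state that always emits $0$, and define the remaining transitions as follows.

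- From the idle state, start a fresh block with probability $\varepsilon$. Otherwise stay idle.
- At the end of a block, go idle with probability $L\varepsilon$. Otherwise start a fresh block.

Give mass $1/2$ to the idle state. Give mass $1/(2L)$ to each layer $i$, distributed as the generator's state at step $i$. This law is stationary: the flows into and out of the idle state both equal $\varepsilon/2$, and each layer receives mass $1/(2L)$ with the correct distribution.

Call this stationary HMM $P_\theta$, and draw $\theta$ as in Section 2.1. Fix a predictor $q$ and let

$$
\Delta=\mathrm{KL}\big(P_\theta(X_{n+1}=\cdot\mid X^n)\,\big\|\,q(\cdot\mid X^n)\big)\ge0 .
$$

The worst-case risk of $q$ is at least $\mathbb E\Delta$.

**The number of tosses seen.** Let $M=\lfloor n/L\rfloor-2$. Since $n\ge 4L$, we have $M\ge n/(4L)$. For $1\le m\le M$ put $t=n+1-(m+1)L$, so that $t>L$. Let $E_m$ be the event that the chain is idle at times $1,\dots,t$ and then prints $m+1$ consecutive blocks.

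These events are disjoint. For every $\theta$,

$$
P_\theta(E_m)=\tfrac12(1-\varepsilon)^{t-1}\,\varepsilon\,(1-L\varepsilon)^m\ge\frac\varepsilon2\big(1-(t-1+mL)\varepsilon\big)\ge\frac1{8n}.\tag{1}
$$

This probability does not depend on $\theta$, and the decisions to start or stop are independent of the contents of the blocks. Thus, given $E_m$, the biases are still independent and uniform, and

$$
X^n=0^t\,W_1\cdots W_m\,u .
$$

Here $W_1,\dots,W_m$ encode tosses $D_m$ distributed as in Lemma 1, and $u$ is a uniform address independent of $(\theta,D_m)$.

**The true prediction.** Let $x$ be a history of this form with $b_m=1$. We claim that, conditioning on $x$ alone and not on $E_m$,

$$
P_\theta(X_{n+1}=2v+1\mid X^n=x)=\frac{\lambda\,\theta_{u,v}}{h}\qquad(0\le v<h),\tag{2}
$$

where $\lambda=1-\varepsilon$ in case (a), and $\lambda=1$ in cases (b) and (c).

In case (a), the last letter of $x$ is odd, so the chain is not idle at time $n$. With probability $1-\varepsilon$ it prints a fresh block. Otherwise it emits $0$. This gives (2).

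In cases (b) and (c), every block starts with a nonzero letter and lasts $L$ steps. Since $x$ starts with $t>L$ zeros, the chain must be idle at time $t$. A nonzero letter that follows an idle step or a completed block must start a new block. Hence blocks start at times $t+1,\ t+L+1,\ \dots,\ t+mL+1$. So $X_{n+1}$ is the last letter of a fresh block whose address is $u$, which gives (2).

**A predictor estimates the coins.** The inequality $\log z\le z-1$ gives, for probability vectors $p$ and $p'$,

$$
\mathrm{KL}(p\|p')\ge2-2\sum_y\sqrt{p_yp'_y}=\sum_y\Big(\sqrt{p_y}-\sqrt{p'_y}\Big)^2 .
$$

Define the estimators

$$
f_{u,v}(D_m)=\min\Big\{1,\ \frac h\lambda\,q\big(2v+1\mid 0^tW_1\cdots W_m\,u\big)\Big\}.
$$

Keep only the letters $y=2v+1$ in the sum and apply (2). Truncating an estimate at $1$ can only bring it closer to $\theta_{u,v}$. So on $E_m$,

$$
\Delta\ge b_m\,\frac\lambda h\sum_v\Big(\sqrt{\theta_{u,v}}-\sqrt{f_{u,v}(D_m)}\Big)^2\ge\frac{b_m}{8h}\sum_v\big(\theta_{u,v}-f_{u,v}(D_m)\big)^2 .
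$$

The last step uses $\lambda\ge\frac12$ and $|\sqrt y-\sqrt z|\ge\frac12|y-z|$ for $y,z\in[0,1]$. Averaging over $u$ and applying Lemma 1 to each coin gives

$$
\mathbb E[\Delta\mid E_m]\ge\frac{K}{96(2K+m)}.\tag{3}
$$

**Summing over $m$.** By (1) and (3),

$$
\mathbb E\Delta\ge\frac{K}{768\,n}\sum_{m=1}^M\frac1{2K+m}\ge\frac{K}{768\,n}\log\Big(1+\frac{M}{2K+1}\Big)\ge\frac{K}{768\,n}\log\Big(1+\frac{n}{12KL}\Big).
$$

Finally, $\log(1+z/12)\ge\frac1{12}\log(1+z)$ by concavity, and $768\cdot12<10^4$. ∎

### 2.4 Proof of part 2 of the theorem

The function $\psi(s)=\frac sn\log(1+\frac ns)$ is increasing on $(0,\infty)$, so

$$
\Phi\le\psi(k\ell)+\psi(k^2)\le2\,\psi\big(k\max(k,\ell)\big).
$$

Each generator chosen below has at most $k-1$ states and satisfies $4L\le k^2\le n$. Thus Proposition 3 applies.

**Case $\ell\ge k$.** Take $h=\lfloor\ell/2\rfloor\ge\ell/3$. If $k=2$, use (a). If $k\ge3$, use (b) with $r=\lfloor(k-1)/2\rfloor\ge k/4$. In both cases $K\ge k\ell/12$ and $KL\le k\ell$. Therefore

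$$
R\ge\frac{\psi(k\ell)}{12\cdot10^4}\ge10^{-7}\Phi .
$$

**Case $\ell<k$ and $n\ge(k\log k)^2$.** Take $h=1$. If $k<8$, use (a), so that $K=L=1$. If $k\ge8$, use (c) with $d=\lfloor\log_2k\rfloor-2$, so that $k/8<2^d\le k/4$ and $L\le3\log k$. In both cases $K\ge k^2/128$ and $KL\le k^2\log k$.

Put $z=n/k^2\ge(\log k)^2$. Then $n/(KL)\ge z/\log k\ge\sqrt z$, and $\log(1+\sqrt z)\ge\frac12\log(1+z)$. Therefore

$$
R\ge\frac{\psi(k^2)}{256\cdot10^4}\ge10^{-7}\Phi .\qquad∎
$$

## 3. The upper bound

We now prove part 1. Put $N=n+1$ and $g=\lfloor n/k\rfloor+1$, so that $N/k\le g\le n/k+1$.

**Rounding.** Call a probability vector of length $a$ a *grid vector* if its entries are positive multiples of $1/(g+a)$. The number of grid vectors is

$$
\binom{g+a-1}{a-1}\le\binom{g+a}{a}\le\Big(\frac{e(g+a)}{a}\Big)^a\le e^a\Big(2+\frac n{ka}\Big)^a .
$$

Let $p$ be any probability vector of length $a$. The positive integers $\lfloor gp_i\rfloor+1$ sum to at most $g+a$. Increase one of them until the sum is $g+a$, and divide by $g+a$. The result is a grid vector $\hat p$ with

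$$
\hat p_i\ge\frac{p_i}{1+a/g}\ge e^{-ka/N}p_i\qquad\text{for all }i.
$$

**The mixture.** Let $\mathcal G$ be the set of $k$-state HMMs that start from the uniform distribution and whose transition and emission rows are all grid vectors. They need not be stationary. Let $Q$ be the average of their output laws. It gives positive probability to every word.

Fix a stationary HMM $P$ and round its rows as above, with $a=k$ for transitions and $a=\ell$ for emissions. A hidden path of length $N$ uses $N-1$ transitions and $N$ emissions. Summing over paths that start at a state $z$ gives

$$
Q(x^N)\ge e^{-\rho}\,P(x^N\mid Z_1=z),\qquad\text{where }\rho=\log k+k^2+k\ell+\log|\mathcal G|.\tag{4}
$$

Each of the two matrices has $k$ rows, so

$$
\rho\le\log k+k^2\Big(2+\log\big(2+\tfrac n{k^2}\big)\Big)+k\ell\Big(2+\log\big(2+\tfrac n{k\ell}\big)\Big)\le6n\Phi .
$$

The last step uses $2+\log(2+s)\le5\log s$ for $s\ge2$, and $\log k\le k^2\log2\le k^2\log(n/k^2)$.

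**The predictor.** Write $Q(y\mid w)=Q(wy)/Q(w)$, where $Q(w)$ is the probability that the output begins with $w$. Average over all suffixes of the data, including the empty one:

$$
q(y\mid x^n)=\frac1N\sum_{t=0}^nQ\big(y\mid x_{n-t+1}^n\big).
$$

Let $H$ denote Shannon entropy under $P$. Convexity of $-\log$, stationarity of $P$, and (4) give

$$
\mathbb E\big[-\log q(X_N\mid X^n)\big]\le\frac1N\sum_{t=0}^n\mathbb E\big[-\log Q(X_{t+1}\mid X^t)\big]=\frac{\mathbb E[-\log Q(X^N)]}{N}\le\frac{\rho+H(X^N\mid Z_1)}N .
$$

Extend the stationary process to all integer times. Given $Z_1$, the letters before time $1$ are independent of the letters from time $1$ on. So for $1\le t\le N$,

$$
H(X_t\mid X^{t-1},Z_1)=H(X_t\mid X_{t-n}^{t-1},Z_1)\le H(X_t\mid X_{t-n}^{t-1})=H(X_N\mid X^n).\tag{5}
$$

Summing over $t$ gives $H(X^N\mid Z_1)\le N\,H(X_N\mid X^n)$. The risk of $q$ under $P$ is therefore

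$$
\mathbb E\big[-\log q(X_N\mid X^n)\big]-H(X_N\mid X^n)\le\frac\rho N\le6\Phi .
$$

**Running time.** Computing $q(\cdot\mid x^n)$ requires $Q(w)$ for $O(n\ell)$ words of length at most $N$. Each value is an average over $|\mathcal G|=n^{O(k^2+k\ell)}$ explicit HMMs. For one HMM, the probability of a word takes $O(n)$ products of a vector with a $k\times k$ matrix (the forward algorithm).

These probabilities have the common denominator $k(g+k)^n(g+\ell)^N$, so exact arithmetic needs only polynomially many bits. The total time is $n^{O(k^2+k\ell)}$. ∎

## References

1. Y. Han, T. Jiang and Y. Wu. Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes. *COLT 2024*, PMLR 247, 2270–2307. arXiv:2404.15454.
2. V. Sharan, S. Kakade, P. Liang and G. Valiant. Prediction with a short memory. *STOC 2018*.
3. Y. Han, S. Jana and Y. Wu. Optimal prediction of Markov chains with and without spectral gap. *IEEE Transactions on Information Theory* 69 (2023). arXiv:2106.13947.
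4. X. Chen and Y. Ma. Polynomial-time minimax prediction for stationary renewal processes. arXiv:2611.01430 (2026).
5. Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. *Annals of Statistics* 27 (1999).
6. J. J. Birch. Approximations for the entropy for functions of Markov chains. *Annals of Mathematical Statistics* 33 (1962).
7. E. Mossel and S. Roch. Learning nonsingular phylogenies and hidden Markov models. *STOC 2005*.
8. H. Gruber and M. Holzer. On the average state and transition complexity of finite languages. *Theoretical Computer Science* 387 (2007).
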